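\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\rr}{\rightrightarrows}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\Large\MakeUppercase{A short proof of Bott periodicity and the Thom isomorphism for split exact functors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

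\begin{abstract}
We give a short proof of Grensing's Bott periodicity and Thom isomorphism theorems for split exact, $\cL^p$-stable functors on locally convex algebras. The only differential operator needed to obtain the isomorphisms is the Cauchy--Riemann operator of a flat two-torus. Higher dimensions and nontrivial bundles are reached through a product formula for Thom classes, which comes down to the positivity of a $3\times3$ determinant. The argument works for every $p>2$, whatever the dimension. A supplementary lemma extends the theorems to every $p>1$.
\end{abstract}

\section{Introduction}

This note concerns two theorems of Grensing \cite{Gre} about functors from locally convex algebras to abelian groups. Its aim is to prove them with as little analysis as possible.

For separable $C^*$-algebras, statements of this kind follow from $KK$-theory. Kasparov \cite{Kas} showed that the Bott and Dirac elements are mutually inverse. By Higson's theorem \cite{Hig}, every $KK$-equivalence is inverted by every split exact, stable, homotopy invariant functor.

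For locally convex algebras this route is closed. Cuntz's proof of periodicity \cite{Cun97}, like the recent bivariant theory \cite{DM}, rests on long exact sequences, and split exactness does not provide these. Grensing nevertheless proved that a split exact functor $H$ which is stable for the Schatten ideal $\cL^p$ satisfies
\[
H(A)\cong H(A\otimes\sS_n),\qquad H(A\otimes C^\infty(X))\cong H(A\otimes\sS_E).
\]
Here $\sS_n$ and $\sS_E$ are the algebras of Clifford-valued Schwartz functions on $\R^n$, $n$ even, and on an oriented bundle $E$ of even rank over a closed manifold $X$. The first isomorphism and its inverse are induced by smooth Bott and Dirac elements. In the second, the Clifford algebra can be dropped if $E$ is spin$^c$.

His proof is the only one in this generality that we know of. It sets up locally convex Kasparov modules and a criterion for their products, and it passes from spectral triples to such modules by the Baaj--Julg integral. For the Thom isomorphism it adds a family of Dirac operators, $C^\infty(X)$-linear quasihomomorphisms, a fibrewise rotation and Morita contexts.

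We replace this apparatus by two computations. The first takes place on a two-torus, where $D=2\bar\partial+1$ is invertible and
\[
DbD^{-1}-b=2(\bar\partial b)D^{-1}\in\cL^p\qquad(p>2).
\]
This identity is already a quasihomomorphism, and it inverts the Bott map of the plane. The second computation shows that Thom classes are multiplicative. It gives periodicity in all even dimensions at once. It also gives the Thom isomorphism, because the Thom maps of a bundle and of a complement compose, in either order, to a Bott map.

Several of the ideas are borrowed. The use of $\bar\partial$ and the rotation trick come from Atiyah \cite{Ati}. The rotation trick and the action of $K$-theory on $H$ are also used in \cite{Gre}, and we reprove what we need of them. Quasihomomorphisms are due to Cuntz \cite{Cun83}. Conjugating by an invertible operator instead of by its phase is a device of Connes \cite[Part I]{Con}. Multiplicativity of Thom classes is classical in topological $K$-theory \cite{ABS}, and so is the passage to a complementary bundle; see for instance the proof of \cite[Theorem 3.14]{Ebe}. The closest precedent for Section~\ref{sec:thom} is Grensing's companion paper \cite{Gre2}. It uses $K$-theoretic Thom classes to treat complex bundles in Cuntz's theory $kk$, where periodicity is available from the start.

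No result of \cite{Gre} is used. Beyond standard facts on $K_0$, Schwartz spaces and Schatten ideals, the isomorphisms depend only on the diffotopy invariance theorem of Cuntz and Thom and on the Riemann--Roch formula for a torus. Kasparov's index computation enters once, to identify the inverse of the Bott map with the Dirac element.

In \cite{Gre} the exponent is that of the Dirac element, $p=2(n+1)$. Sections 2--6 treat every $p>2$ and so contain the full theorems of \cite{Gre}. Section~\ref{sec:small} goes further and reaches every $p>1$.

\section{Preliminaries}

Algebras are complete locally convex algebras over $\C$ with jointly continuous multiplication. Homomorphisms between them are continuous, and $\otimes$ is the completed projective tensor product. An extension is \emph{split} if its quotient map has a section that is a homomorphism. Tensoring with an algebra preserves split extensions.

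A functor $H$ to abelian groups is \emph{split exact} if it takes split extensions to short exact sequences. It is \emph{$\cL^p$-stable} if $a\mapsto a\otimes q_0$, with $q_0$ a projection of rank one, induces an isomorphism
$\theta_A\colon H(A)\to H(A\otimes\cL^p)$ for every $A$.

\emph{Throughout, $H$ is split exact and $\cL^p$-stable for some $p>1$, and $A$ is an arbitrary algebra.} We write $\phi_*$ for the map induced by $\phi$ or by $\id_A\otimes\phi$.

Since $M_k\otimes\cL^p\cong\cL^p$, the corner embedding $A\to M_k(A)$ followed by the stabilisation of $M_k(A)$ is the stabilisation of $A$. So the corner embedding induces an isomorphism, which we use to identify $H(M_k(A))$ with $H(A)$.

Two homomorphisms into $B$ are \emph{diffotopic} if they are the endpoint values of a homomorphism into $B\otimes C^\infty[0,1]$. The following theorem shows that $H$ does not distinguish between them.

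\begin{Th}[Cuntz--Thom {\cite[Theorem 4.2.1]{CT}}; see also {\cite[\S6.1]{CoT}}]\label{CT}
If $G$ is split exact and $M_2$-stable and $p>1$, then $A\mapsto G(A\otimes\cL^p)$ is diffotopy invariant.
\end{Th}

We write $K_0$ for algebraic $K$-theory. It is split exact on rings and has a natural exterior product with $[e]\times[e']=[e\otimes e']$. The rank identifies $K_0(\cL^r)$ with $\Z$, so that $[q_0]=1$.

\begin{Lem}\label{six}
If $u,v,w$ are composable maps and $vu$ and $wv$ are bijective, then $u$ is bijective.
\end{Lem}
\begin{proof}
The map $v$ is both surjective and injective, and $u=v^{-1}(vu)$.
\end{proof}

\section{Quasihomomorphisms and the action of $K$-theory}

A \emph{quasihomomorphism} $x=(\alpha,\bar\alpha)\colon B\rr C$ is a pair of algebraic homomorphisms from $B$ to an algebra $\hat C\supset C$ such that $\alpha(b)-\bar\alpha(b)$, $\alpha(b)c$ and $c\alpha(b)$ lie in $C$ and depend continuously on $b\in B$ and $c\in C$. The algebra
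\[
\cD=\{(b,T)\in B\times\hat C : T-\alpha(b)\in C\},
\]
topologised as $B\oplus C$, is an extension of $B$ by $C$ with two sections, $(\id,\alpha)$ and $(\id,\bar\alpha)$. The difference of the maps they induce takes values in $H(A\otimes C)\subset H(A\otimes\cD)$. This defines
\[
x_*\colon H(A\otimes B)\to H(A\otimes C),
\]
naturally in $A$. In the same way we get $x_*\colon K_0(B)\to K_0(C)$. The construction is compatible with homomorphisms of the source and of the pair $(\hat C,C)$. If $\alpha$ and $\bar\alpha$ are themselves homomorphisms into $C$, then $x_*=\alpha_*-\bar\alpha_*$.

If $C=\cL^r(\cH)$, $\hat C=\mathbb B(\cH)$ and $e\in B$ is idempotent, we have the usual index formula
\begin{equation}\label{index}
x_*[e]=\ind\big(\bar\alpha(e)\colon\alpha(e)\cH\to\bar\alpha(e)\cH\big).
\end{equation}
Indeed, after finite rank idempotents accounting for the kernel and the cokernel are removed, the two lifts of $e$ become equivalent in $\cD$.

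\begin{Lem}\label{action}
There is a biadditive product $H(A)\times K_0(B)\to H(A\otimes B)$, $(h,y)\mapsto h\cdot y$, natural in $A$ and $B$, with the following properties.
\begin{enumerate}
\item[(a)] For an idempotent $e\in M_k(B)$, the map $h\mapsto h\cdot[e]$ is induced by $a\mapsto a\otimes e$.
\item[(b)] $(h\cdot y)\cdot z=h\cdot(y\times z)$ for $z\in K_0(C)$.
\item[(c)] $x_*(h\cdot y)=h\cdot x_*y$ for every quasihomomorphism $x\colon B\rr C$.
\item[(d)] Let $\delta_A\colon H(A\otimes S)\to H(A)$ be natural in $A$, and let $\tau\colon S\otimes B\to B\otimes S$ be the flip. Then $\delta_A(g)\cdot y=\delta_{A\otimes B}(\tau_*(g\cdot y))$ for $g\in H(A\otimes S)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $B^+$ be the unitisation. An idempotent $e\in M_k(B^+)$ gives a map $H(A)\to H(A\otimes B^+)$ induced by $a\mapsto a\otimes e$. After padding with zeros, equivalent idempotents are joined by a smooth path of idempotents, so they give the same map. Orthogonal sums give sums, because $H(A\oplus A)=H(A)\oplus H(A)$. We obtain a natural action of $K_0(B^+)$. By naturality for $B^+\to\C$, the subgroup $K_0(B)$ maps $H(A)$ into $H(A\otimes B)$. Property (a) holds by construction.

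Property (b) can be checked in $H(A\otimes B^+\otimes C^+)$, which contains $H(A\otimes B\otimes C)$ by split exactness. There it follows from (a). Property (c) is naturality for the two sections $B\to\cD$. For (d), note that $g\mapsto\tau_*(g\cdot y)$ is the action of $y$ for the functor $H(\,\cdot\,\otimes S)$. The action is assembled from induced maps, so it commutes with natural transformations.
\end{proof}

\section{Thom classes}

Fix a closed manifold $X$. The letters $V,W$ denote oriented Euclidean vector bundles of even rank over $X$. Let $\Cl(V)$ be the complex Clifford bundle, with $v^*=v$ and $v^2=|v|^2$. For an oriented orthonormal frame $v_1,\dots,v_n$ put $\gamma_V=i^{n/2}v_1\cdots v_n$. This is a self-adjoint involution that anticommutes with $V$. We identify $\Cl(V\oplus W)$ with the \emph{ungraded} tensor product $\Cl(V)\otimes\Cl(W)$ by
\[
(v,w)\mapsto v\otimes1+\gamma_V\otimes w .
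\]
Then $\gamma_{V\oplus W}=\gamma_V\otimes\gamma_W$, and the identifications are associative.

Let $\sS_V$ be the algebra of smooth sections of $\Cl(V)$ over the total space of $V$ that are Schwartz along the fibres. Thus $\sS_0=C^\infty(X)$. When $X$ is a point and $V=\R^n$ we write $\sS_n$. This is $\cS(\R^n)\otimes M_k$ with $k=2^{n/2}$. The homomorphisms
\[
\mu\colon\sS_V\otimes\sS_W\to\sS_{V\oplus W},\qquad \mu(a\otimes b)(v,w)=a(v)\otimes b(w),
\]
are associative. For $W=X\times\R^n$, the kernel theorem \cite[Theorem 51.6]{Tre} shows that $\mu$ and the inclusion $\sS_n\to\sS_W$ induce an isomorphism
\begin{equation}\label{kernel}
\sS_V\otimes\sS_n\cong\sS_{V\oplus W}.
\end{equation}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Write $f^\perp=1-f$. For $V$ of positive rank put
\[
f_V=\frac{1+\gamma_V}2,\qquad
e_V(v)=\frac{(\chi(|v|)+v)\,f_V^\perp\,(\chi(|v|)+v)}{\chi(|v|)^2+|v|^2}.
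\]
Since $f_V^\perp vf_V^\perp=0$, the element $e_V(v)$ is the orthogonal projection onto the range of $(\chi(|v|)+v)f_V^\perp$. It equals $f_V$ for $|v|\ge1$.

\begin{Def}
The \emph{Thom class} of $V$ is $\lambda_V=[f_V]-[e_V]$. It lies in $K_0$ of the ring of compactly supported smooth sections, and we use the same symbol for its image in $K_0(\sS_V)$. For $V=\R^n$ we write $\lambda_n$.
\end{Def}

\begin{Prop}\label{product}
For $V$ and $W$ of positive rank, $\mu_*(\lambda_V\times\lambda_W)=\lambda_{V\oplus W}$.
\end{Prop}
\begin{proof}
Let $R$ be the ring of smooth sections of $\Cl(V\oplus W)$ over $V\oplus W$ that are independent of $v$ for large $|v|$ and independent of $w$ for large $|w|$. A matrix over $R$ that is invertible at every point is invertible over $R$. The ideal of compactly supported sections is obtained by taking the kernel of the retraction ``$v=\infty$'' and then, inside it, the kernel of the retraction ``$w=\infty$''. Hence its $K_0$ injects into $K_0(R)$, and it suffices to prove the formula there.

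Put $e_1=e_V\otimes1$, $e_2=1\otimes e_W$, define $f_1,f_2$ likewise, and let $e=e_{V\oplus W}$. Since $f_{V\oplus W}=f_1f_2+f_1^\perp f_2^\perp$, the formula reads
\[
[e_1f_2]+[f_1e_2]+[f_1^\perp f_2^\perp]=[e]+[e_1e_2].
\]
Let $P=\diag(e_1f_2,\,f_1e_2,\,f_1^\perp f_2^\perp)$ and $Q=\diag(e,\,e_1e_2)$, and put
\[
\Phi=Q\begin{pmatrix}1&1&1\\1&-1&1\end{pmatrix}P .
\]
It is enough to show that, at each point, $\Phi$ maps the range of $P$ bijectively onto that of $Q$. For then $\Phi^*\Phi+P^\perp$ and $\Phi\Phi^*+Q^\perp$ are invertible over $R$, and $\Phi\colon PR^3\to QR^2$ is an isomorphism.

Fix a point $(s\hat v,t\hat w)$ with unit vectors $\hat v,\hat w$ and $s,t\ge0$. The elements $\gamma_V$ and $\hat v$ generate a unital copy of $M_2$, in which they are $\diag(1,-1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The same holds for $\gamma_W$ and $\hat w$. All our projections lie in $M_2\otimes M_2$, so we may compute in $\C^2\otimes\C^2=\C^4$.

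Put $r=s^2+t^2$, $a=\chi(s)$, $b=\chi(t)$ and $c=\chi(\sqrt r)$. The ranges have the following bases:
\begin{align*}
e_1f_2&:\ (s,0,a,0), & f_1e_2&:\ (t,b,0,0), & f_1^\perp f_2^\perp&:\ (0,0,0,1),\\
e&:\ (s,0,c,-t),\ (t,c,0,s), & e_1e_2&:\ (st,sb,at,ab).
\end{align*}
Apply $\Phi$ to the three vectors in the first line and take inner products with the three in the second. The result is
\[
\begin{pmatrix}
s^2+ac& st&-t\\
st& t^2+bc& s\\
t(s^2+a^2)&-s(t^2+b^2)& ab
\end{pmatrix}.
\]
Expansion along the last row gives the determinant
\[
t^2(s^2+a^2)(r+bc)+s^2(t^2+b^2)(r+ac)+abc\,(bs^2+at^2+abc).
\]
No term is negative. Since $s^2+a^2$ and $t^2+b^2$ never vanish, the first term is positive if $t\neq0$ and the second if $s\ne0$. For $s=t=0$ the third equals $1$.
\end{proof}

\section{Examples of quasihomomorphisms}

\subsection{The Cauchy--Riemann element}

We use the Riemann--Roch formula in the following form: a Cauchy--Riemann operator on a smooth complex line bundle $L$ over a two-torus is Fredholm from the first Sobolev space to $L^2$, with index $\deg L$.

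\begin{Prop}\label{torus}
For every $r>2$ there is a quasihomomorphism $x\colon\sS_2\rr\cL^r$ with $x_*\lambda_2=1$.
\end{Prop}
\begin{proof}
Let $T=(\R/\pi\Z)^2$, with coordinates $s,t$, and let $\cH=L^2(T,\C^2)$. The operator $D=\partial_s+i\partial_t+1$ has eigenvalue $1-2k+2ij\neq0$ on $e^{2i(js+kt)}$, for $j,k\in\Z$. So $D$ is an isomorphism from the Sobolev space $\cH^1$ onto $\cH$, and $D^{-1}\in\cL^r$. For $b\in C^\infty(T,M_2)$ we have
\[
DbD^{-1}-b=(\partial_sb+i\partial_tb)\,D^{-1}.
\]
Thus $b\mapsto(DbD^{-1},b)$ is a quasihomomorphism $x'\colon C^\infty(T,M_2)\rr\cL^r$.

Let $e\in C^\infty(T,M_2)$ be a projection of rank one, with range the line bundle $L$. The range of $DeD^{-1}$ is $D(e\cH^1)$, and $eD$ is a Cauchy--Riemann operator on $L$. By \eqref{index},
\[
x'_*[e]=\ind(eD\colon e\cH^1\to e\cH)=\deg L .
\]

Embed $\sS_2$ in $C^\infty(T,M_2)$ by substituting $(\tan s,\tan t)$ and extending by zero, and let $x$ be the restriction of $x'$. In the coordinate $z$ of $\R^2=\C$, a vector is represented by $\left(\begin{smallmatrix}0&z\\ \bar z&0\end{smallmatrix}\right)$, and $\gamma=\diag(1,-1)$. The projection $f_{\R^2}$ is constant, so its range has degree $0$. The range of $e_{\R^2}$ is spanned by $(z,\chi)$, where $\chi=\chi(|z|)$. Projecting $(1,0)$ onto it gives the section
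\[
\frac{\bar z}{|z|^2+\chi^2}\,(z,\chi),
\]
which equals $(1,0)$ for $|z|\ge1$ and so extends to $T$. Its only zero is at $z=0$ and has local degree $-1$. Hence $x_*\lambda_2=0-(-1)=1$.
\end{proof}

\subsection{The Bott and Dirac elements}\label{sec:dirac}

This subsection recalls the two elements of \cite{Gre}. It is needed only for part (ii) of Theorem~\ref{bott}.

Let $\phi$ be a homomorphism, $\varepsilon$ an involution commuting with its image, and $F$ an element anticommuting with $\varepsilon$. Put $P=(1+\varepsilon)/2$ and $U=F+(\varepsilon+P^\perp F)(1-F^2)$, so that $U^2=1$. The pair attached to these data is $(P\phi,\,UP^\perp\phi\,U)$. Modulo multiples of
\begin{equation}\label{three}
[F,\phi(b)],\qquad\phi(b)(1-F^2),\qquad(1-F^2)\phi(b),
\end{equation}
we have $UP^\perp\phi(b)U\equiv FP^\perp\phi(b)F\equiv P\phi(b)$. So the pair is a quasihomomorphism as soon as the elements \eqref{three} lie in the target ideal and depend continuously on $b$.

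For the \emph{Bott element} $y_n^\infty\colon\C\rr\sS_n$, the map $\phi$ is the unit and $\varepsilon=\gamma$. The element $F(v)$ is a positive multiple of $v$ with bounded derivatives and with $1-F^2$ a Schwartz function; one may take $F=u(1+u^2)^{-1/2}$ with $u=ve^{|v|^2}$. The condition on \eqref{three} is clear.

For the \emph{Dirac element} $x_n^\infty$, the algebra $\sS_n$ acts by pointwise multiplication on $L^2$-forms on $\R^n$, and $F$ is the bounded transform of the Dirac operator. In the trivially graded form used in \cite{Gre}, $F$ is the Fourier multiplier with symbol $g(\xi)=\langle\xi\rangle^{-1}\sum\xi_jc_j$. Here $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and the $c_j$ are Clifford matrices commuting with $\phi$.

We check that $x_n^\infty$ is a quasihomomorphism into $\cL^r$ for every $r>n$. We have $|\nabla g|+|1-g^2|\le C\langle\xi\rangle^{-1}$. By Peetre's inequality, each operator in \eqref{three} therefore has, after Fourier transform, a kernel $k(\xi,\eta)\langle\eta\rangle^{-1}$ with
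\[
|k(\xi,\eta)|\le m(\xi-\eta),\qquad m=C'\langle\,\cdot\,\rangle^2|\hat b|.
\]
Sending a function $\omega$ to the operator with kernel $k(\xi,\eta)\omega(\eta)$ is bounded from $L^\infty$ to $\mathbb B(\cH)$ and from $L^2$ to $\cL^2$, with norms controlled by $\|m\|_1$ and $\|m\|_2$. By interpolation it is bounded from $L^r$ to $\cL^r$. Finally, $\langle\,\cdot\,\rangle^{-1}\in L^r$.

On passing to $C^*$-closures, which does not change Fredholm indices, the two pairs represent Kasparov's Bott and Dirac classes. The index pairing of these classes is the index of the harmonic oscillator, which is $1$ \cite[\S5, Theorem 7]{Kas}. That is,
\begin{equation}\label{kasparov}
(x_n^\infty)_*(y_n^\infty)_*[1]=1\quad\text{in }K_0(\cL^r).
\end{equation}

\section{The isomorphism theorems}

\subsection{Bott periodicity}

Let $n>0$ be even. The first step is Atiyah's rotation trick.

\begin{Lem}\label{rotation}
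Let $y\in K_0(\sS_n)$, and let $\delta_A\colon H(A\otimes\sS_n)\to H(A)$ be natural in $A$. If $\delta_A(h\cdot y)=h$ for all $A$ and $h$, then $\delta_A$ and multiplication by $y$ are mutually inverse.
\end{Lem}
\begin{proof}
The connected group $SO(2n)\times U(k^2)$ acts smoothly on
$\sS_n\otimes\sS_n=\cS(\R^{2n})\otimes M_k\otimes M_k$.
Since $n$ is even, the flip $\tau$ is given by an element of this group. It is therefore diffotopic to the identity. By Lemma~\ref{action}(d),
\[
\delta_A(g)\cdot y=\delta_{A\otimes\sS_n}(\tau_*(g\cdot y))=\delta_{A\otimes\sS_n}(g\cdot y)=g.\qedhere
\]
\end{proof}

\begin{Th}\label{bott}
Let $H$ be split exact and $\cL^p$-stable with $p>2$, and let $A$ be a locally convex algebra.
\begin{enumerate}
\item[(i)] Multiplication by $\lambda_n$ is an isomorphism $H(A)\to H(A\otimes\sS_n)$.
\item[(ii)] If $p>n$, in particular if $p=2(n+1)$, then $(y_n^\infty)_*$ and $\theta_A^{-1}(x_n^\infty)_*$ are mutually inverse.
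\end{enumerate}
\end{Th}
\begin{proof}
Suppose that $x\colon\sS_n\rr\cL^p$ and $y\in K_0(\sS_n)$ satisfy $x_*y=1$. By Lemma~\ref{action}(a) and (c),
\[
x_*(h\cdot y)=h\cdot[q_0]=\theta_A(h).
\]
By Lemma~\ref{rotation}, multiplication by $y$ is then invertible, with inverse $\theta_A^{-1}x_*$.

Proposition~\ref{torus} now gives (i) for $n=2$. Under $\sS_n\otimes\sS_2\cong\sS_{n+2}$ we have $\lambda_n\times\lambda_2=\lambda_{n+2}$ by Proposition~\ref{product}. So (i) follows by induction from Lemma~\ref{action}(b).

For (ii), take $x=x_n^\infty$ and $y=(y_n^\infty)_*[1]$, and use \eqref{kasparov}. By Lemma~\ref{action}(a) and (c), the map $(y_n^\infty)_*$ is multiplication by $y$.
\end{proof}

\subsection{The Thom isomorphism}\label{sec:thom}

Write $\cS(E)$ for the smooth scalar functions on $E$ that are Schwartz along the fibres.

\begin{Th}\label{thom}
Let $H$ be split exact and $\cL^p$-stable with $p>2$, and let $A$ be a locally convex algebra. For every orientable real vector bundle $E$ of even rank over a closed manifold $X$,
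\[
H(A\otimes C^\infty(X))\cong H(A\otimes\sS_E).
\]
If $E$ is spin$^c$, then also $H(A\otimes C^\infty(X))\cong H(A\otimes\cS(E))$.
\end{Th}
\begin{proof}
We may assume that $E$ has positive rank, and we fix an orientation and a metric. For bundles $V$ and $W$, with $W$ of positive rank, put
\[
t_W\colon H(A\otimes\sS_V)\to H(A\otimes\sS_{V\oplus W}),\qquad t_W(h)=\mu_*(h\cdot\lambda_W).
\]
Lemma~\ref{action}(b), the associativity of $\mu$ and Proposition~\ref{product} give
\[
t_{W'}t_W(h)=\mu_*\big(h\cdot\mu_*(\lambda_W\times\lambda_{W'})\big)=t_{W\oplus W'}(h).
\]
If $W=X\times\R^n$, then \eqref{kernel} identifies $t_W$ with multiplication by $\lambda_n$. This is bijective by Theorem~\ref{bott}(i), applied to the algebra $A\otimes\sS_V$.

Choose $E'$ of positive even rank such that $E\oplus E'$ is trivial as an oriented Euclidean bundle. Then $E'\oplus E$ is trivial too. In the sequence
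\[
H(A\otimes\sS_0)\xrightarrow{t_E}H(A\otimes\sS_E)\xrightarrow{t_{E'}}H(A\otimes\sS_{E\oplus E'})\xrightarrow{t_E}H(A\otimes\sS_{E\oplus E'\oplus E}),
\]
any two consecutive arrows thus compose to a bijection. By Lemma~\ref{six}, the first arrow is bijective.

For the second assertion, let $F$ be a complex vector bundle of positive rank over $X$. Write $H_F$ for $H(A\otimes\cS(E,\End F))$, formed with the fibrewise Schwartz sections of $\End F$ over $E$. We claim that for every complex bundle $G$, extension by zero induces an isomorphism $H_F\to H_{F\oplus G}$. If $G$ is a sum of copies of $F$, this is matrix stability.

In general, the trivial line is a summand of $F\otimes F^*$, hence of a sum of copies of $F$. So $G\oplus G'\cong F^k$ for some $G'$ and $k$. Consider
\[
H_F\to H_{F\oplus G}\to H_{F\oplus G\oplus G'}\to H_{F\oplus G\oplus G'\oplus G^{k+1}}.
\]
The first two arrows together add $F^k$ to $F$. The last two add $G'\oplus G^{k+1}\cong(F\oplus G)^k$ to $F\oplus G$. Both composites are bijective, and Lemma~\ref{six} proves the claim.

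A spin$^c$ structure gives a spinor bundle $\Sigma$ with $\Cl(E)\cong\End\Sigma$. Therefore
\[
H(A\otimes\sS_E)=H_\Sigma\cong H_{\Sigma\oplus\C}\cong H_\C=H(A\otimes\cS(E)).\qedhere
\]
\end{proof}

\section{Small exponents}\label{sec:small}

We finish by extending the theorems to the whole range of Theorem~\ref{CT}. In $kk$, all Schatten ideals are equivalent by an argument with long exact sequences \cite[\S2.3]{CT}. The next lemma is a substitute that needs only quasihomomorphisms. The telescoping sum in its proof is of the kind used to write operators as sums of commutators in Schatten ideals \cite{PT}.

\begin{Lem}\label{halve}
For $r>1$ there are quasihomomorphisms $\cL^{2r}\rr B\rr C\rr\cL^r$ whose composite sends $1\in K_0(\cL^{2r})$ to $1\in K_0(\cL^r)$.
\end{Lem}
\begin{proof}
Let $\cH=\ell^2(\{1,2,\dots\})$, and let $q_0$ project onto the first basis vector. Put $l(m)=\lfloor\log_2m\rfloor$ and $a_m=2^{-l(m)-1}$. Then $\sum a_m^r<\infty$. For $i,j\in\{0,1\}$, let $d_{ij}\in\cL^r$ be the diagonal operator with entries $a_m$ at $m$ and $-a_m$ at $2m+i$, for all $m$ with $l(m)\equiv j\bmod2$, and zeros elsewhere. Since $2a_1=1$ and $2a_{2m+i}=a_m$, we have $\sum d_{ij}=q_0$.

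Each block $\diag(a,-a)$ of $d_{ij}$ is the difference of the two projections
\[
\frac12\begin{pmatrix}1\pm a&\sqrt{1-a^2}\\ \sqrt{1-a^2}&1\mp a\end{pmatrix}.
\]
So $d_{ij}$ is a difference of two projections at distance at most $1/2$, and such a pair has index $0$ in the sense of \eqref{index}. The projections for $d_{11}$ are orthogonal to $q_0$. Hence
\[
\Delta_1=q_0-d_{11},\qquad\Delta_2=d_{00},\qquad\Delta_3=d_{10},\qquad\Delta_4=-d_{01}
\]
are differences $\Delta_\nu=P_\nu-Q_\nu$ of pairs of projections with indices $1,0,0,0$. They satisfy $\Delta_1-\Delta_2=\Delta_3-\Delta_4$.

Write $I\subset J$ for the ideals $\cL^r\subset\cL^{2r}$ on $\cH\otimes\cH$. By H\"older's inequality, $JJ\subset I$ continuously. Define Banach algebras
\begin{align*}
B&=\{(\Delta_\nu\otimes b+T_\nu)_{\nu=1}^4 : b\in\cL^{2r}(\cH),\ T_\nu\in I\}\subset J^4,\\
C&=\{(T,T')\in J^2:T-T'\in I\},
\end{align*}
with the quotient norm from $\cL^{2r}(\cH)\oplus I^4$ and the norm of $J\oplus I$ respectively. Let $\pi_\nu\colon B\to J$ be the coordinates. There are three quasihomomorphisms:
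\begin{itemize}
\item $u\colon\cL^{2r}\rr B$, given by $b\mapsto(P_\nu\otimes b)_\nu$ and $b\mapsto(Q_\nu\otimes b)_\nu$. Multiplication by $(P_\nu\otimes b)_\nu$ on either side maps $B$ into $I^4$, because $P_\nu\Delta_\nu$, $\Delta_\nu P_\nu$ and products of two elements of $\cL^{2r}$ lie in $\cL^r$.
\item $v\colon B\rr C$, given by $(\pi_1,\pi_3)$ and $(\pi_2,\pi_4)$. Here $C$ is an ideal in $J^2$, and $\pi_1-\pi_2-\pi_3+\pi_4$ takes values in $I$.
\item $w\colon C\rr I$, given by the two coordinates.
\end{itemize}
In each case the required continuity follows from H\"older's inequality. In $K_0(J)=K_0(I)=\Z$, formula \eqref{index} gives
\[
w_*v_*u_*[q_0]=(\pi_{1*}-\pi_{2*}-\pi_{3*}+\pi_{4*})\,u_*[q_0]=1-0-0+0.\qedhere
\]
\end{proof}

\begin{Th}
Theorems \ref{bott}(i) and \ref{thom} hold for every $p>1$. So does Theorem~\ref{bott}(ii), with $\theta_A^{-1}$ replaced by a natural left inverse of the stabilisation $H(A)\to H(A\otimes\cL^r)$ for a suitable $r>n$.
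\end{Th}
\begin{proof}
Choose $r=2^kp>n$. Apply Lemma~\ref{halve} $k$ times and compose with $\theta_A^{-1}$. This gives a natural map $\rho_A\colon H(A\otimes\cL^r)\to H(A)$, and $\rho_A(h\cdot[q_0])=h$ by Lemma~\ref{action}(c). The proof of Theorem~\ref{bott} now applies with $\cL^r$ and $\rho_A$ in place of $\cL^p$ and $\theta_A^{-1}$. The proof of Theorem~\ref{thom} used the assumption $p>2$ only through Theorem~\ref{bott}(i).
\end{proof}

\end{document}
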